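\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\CP}{{\mathbb{CP}}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}


\title[Degree bounds for polynomials constant on a hyperplane]%
{A short proof of the degree bounds for polynomials constant on a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the degree bounds of Lebl and Peters
for polynomials constant on a hyperplane, including the sharp bounds in
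dimensions 2 and 3.  The surgery on Newton diagrams in the earlier proofs is
replaced by a telescoping sum.  The bounds for monomial CR maps of spheres and
hyperquadrics follow.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{section:intro}

Apart from trivial constructions, a polynomial of high degree that is constant
on the hyperplane $x_1+\cdots+x_n=1$ must have many terms.  Estimates of this
kind control the degree of monomial proper maps between balls.  The sharp
estimate was found by D'Angelo, Kos and Riehl~\cite{DKR} for $n=2$ and by Lebl
and Peters~\cite{LP} for $n=3$.  Our purpose is to give a simpler proof of the
main theorem of~\cite{LP}.

We first fix the terminology.  Write $s = x_1+\cdots+x_n$, and let $N(f)$
denote the number of terms of a polynomial $f$.  A \emph{subsum} of $f$ is the
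sum of a nonempty set of its terms.  Suppose that $p=1$ on $s=1$.  We call $p$
\emph{indecomposable} if $p(0) \neq 1$ and no proper subsum of $p-1$ vanishes
on $s=1$.  The second requirement is the definition of~\cite{LP},
dehomogenized.  The first is implicit there, and is needed to exclude
$1+x_1^k(s-1)$.  The homogeneous version, in which no constant term is
singled out, is Theorem~\ref{thm:proj} below.  The \emph{no-overhang}
condition is recalled in \S~\ref{section:graded}.

\begin{thm}[Lebl--Peters {\cite[Theorem 1.2]{LP}}] \label{thm:main}
Suppose that $p \in \R[x_1,\ldots,x_n]$ has degree $d \geq 1$, has $N$ terms,
and equals $1$ on $s=1$.
\begin{enumerate}[(i)]
\item For $n=2$ and $p$ indecomposable, $d \leq 2N-3$.
\item For $n=3$ and $p$ with positive coefficients, $d \leq \frac{N-1}{2}$.
\item For $n=3$ and $p$ indecomposable with no overhang,
$d \leq \frac{N-1}{2}$.
\item For $n \geq 2$ and $p$ indecomposable,
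$d \leq \frac{4}{3}\,\frac{2N-3}{2n-3}$.
\end{enumerate}
The first three estimates are sharp.
\end{thm}

The earlier proofs study the array of signs of the coefficients of
$q = \frac{p-1}{s-1}$, called the Newton diagram, and modify it until a direct
count is possible.  For $n=3$, Lebl and Peters take an extremal
counterexample, slice off a face or fill a level, and follow the effect on
every face of a three-dimensional solid.  Their later work on
$n \geq 4$~\cite{LP2} takes this result as the base of an induction.  Brooks
and Grundmeier~\cite{BG} gave an algebraic proof for $n=2$, which also begins
by filling the diagram.

We leave $q$ as it is.  Each homogeneous part of $q$ comes from the previous
one by multiplying by $s$ and subtracting the terms of $p$ of that degree.
We find a quantity that multiplication by $s$ increases, and that one term can
decrease by at most~2.  For $n=2$ it is the number of alternating runs of
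coefficients, and the increase is at least~1.  For $n=3$ it is the sum of
three such numbers and a covering number, and the increase is at least~4.
Summing over the degrees gives (i)--(iii).  Part (iv) comes from the same
lemma as (i).

Several ingredients have earlier sources.  The use of $q$ goes back
to~\cite{DKR}, and our four summands correspond to the four directions of
faces counted in~\cite{LP}.  Lemma~\ref{lemma:descartes} is a variant of the
classical inductive step for Descartes' rule of signs.
Avenda\~no~\cite{Avendano} tracked sign changes through a recursion like ours,
at a cost of 2 per term, to bound the number of zeros of a sparse polynomial
on a line.  The geometry of triangles in \S~\ref{section:prep} is that of the
matroid of Ardila and Billey~\cite{AB} and of the filling process studied by
Salo and Schabanel~\cite{SS}.  The double count in Lemma~\ref{lemma:signs} is
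close to the count of neighboring coefficients of equal sign in~\cite{BG}.
The proof of (iv) adapts the substitution of D'Angelo, Lebl and
Peters~\cite{DLP}.

In \S~\ref{section:CR} we deduce the bounds of~\cite[Theorem 1.3]{LP} for
monomial CR maps.  No result from the papers above is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Graded problem} \label{section:graded}

Let $p$ be as in Theorem~\ref{thm:main} and write $p-1=(s-1)q$.  Let $p_k$ and
$q_k$ be the homogeneous parts of degree $k$.  Then $q_0 = 1-p(0)$, $q_d=0$,
and
\begin{equation} \label{eq:rec}
q_k = s\,q_{k-1} - p_k \qquad (1 \leq k \leq d).
\end{equation}
The set of exponents of the terms of a polynomial $f$ is denoted by
$\supp f$, and $\abs{\alpha}$ is the sum of the coordinates of an exponent
$\alpha$.

\begin{lemma} \label{lemma:nonzero}
If $p$ is indecomposable, then $q_0,\ldots,q_{d-1}$ are nonzero.
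\end{lemma}

\begin{proof}
If $q_k=0$ with $k<d$, then $p_0-1+p_1+\cdots+p_k = (s-1)\sum_{j<k} q_j$ is a
proper subsum of $p-1$ that vanishes on $s=1$.
\end{proof}

\begin{defn}
Let $n=3$, and for $i=1,2,3$ put
$K_i = \{ (\alpha_i, \abs{\alpha}-\alpha_i) \mid \alpha \in \supp q \}$.
A point $(a,b) \neq (0,0)$ of $K_i$ is an \emph{overhang} if $K_i$ contains
neither $(a,b-1)$ nor any $(a-1,y)$ with $y \geq b$.  The \emph{no-overhang}
condition of~\cite{LP} forbids such points, both in the sets $K_i$ and in the
sets obtained from them by swapping the two coordinates.
\end{defn}

We need only one consequence of this condition.  Call $p$ \emph{nested} if,
for $0 \leq k < d$, every monomial that divides $q_k$ also divides $q_{k+1}$.

\begin{lemma} \label{lemma:nested}
If $p$ has positive coefficients, then $p$ is indecomposable and nested.
If $n=3$ and $p$ has no overhang, then $p$ is nested.
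\end{lemma}

\begin{proof}
Let $p$ have positive coefficients.  Evaluation at
$(\frac1n,\ldots,\frac1n)$ shows that $p(0)<1$, and that every subsum of $p-1$
vanishing on $s=1$ contains the constant term.  The complement of a proper
vanishing subsum would also vanish, so $p$ is indecomposable.  By
\eqref{eq:rec} we have $s^{d-k}q_k = \sum_{j>k} s^{d-j}p_j$, with no
cancellation on the right.  A monomial dividing $q_k$ therefore divides
$s^{d-k-1}p_{k+1}$, hence $p_{k+1}$, and hence $q_{k+1}$.

For the second statement, suppose that $x_i^c$ divides $q_k$ but not
$q_{k+1}$.  Among the $(a,b) \in K_i$ with $a+b \geq k$, take $a$ least and
then $b$ least.  As $a<c$, we have $a+b>k$, and so $(a,b)$ is an overhang.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two-dimensional results} \label{section:two}

\begin{defn}
A \emph{run} of $f = \sum f_a t^a \in \R[t]$ is a maximal string
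$f_a, f_{a+1}, \ldots, f_b$ of nonzero coefficients with alternating signs.
Let $U(f)$ be the number of runs.  For a form (homogeneous polynomial) $f$ in
two variables, put $U(f) = U\bigl(f(1,t)\bigr)$.
\end{defn}

For a form, $U$ is unchanged by swapping the variables or multiplying by one
of them.  We have
\begin{equation} \label{eq:U}
U(f) = N(f) - \#\{ a \mid f_a f_{a+1} < 0 \} .
\end{equation}
Thus changing one coefficient changes $U$ by at most 2.  The change is at
most 1 if the old or the new value is zero, or if the coefficient is that of a
pure power in a form.

\begin{lemma} \label{lemma:descartes}
Let $L \colon \R[t] \to \R[t]$ be linear with $Lt^a = t^a + w_a t^{a+1}$,
where all $w_a>0$.  Then
\begin{equation} \label{eq:gain}
U(Lf) \geq U(f)+1 \qquad \text{for all } f \neq 0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $g=Lf$, and let $f_a,\ldots,f_b$ be a run of $f$.  By maximality
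$f_{a-1}f_a \geq 0$ and $f_bf_{b+1} \geq 0$.  So $g_a$ has the sign of $f_a$
and $g_{b+1}$ has the sign of $f_b$, and $g_a,\ldots,g_{b+1}$ cannot
alternate.  Hence some run of $g$ ends at an index in $[a,b]$.  One more run
of $g$ ends at the index $\deg f+1$.
\end{proof}

\begin{lemma} \label{lemma:telescope}
Let $L$ satisfy \eqref{eq:gain}, let $M \geq 1$, and let $R_k = LR_{k-1}+g_k$
in $\R[t]$ for $1 \leq k \leq M$.  If $R_0,\ldots,R_{M-1}$ are nonzero and
$R_M=0$, then
\begin{equation*}
M \leq 2\sum_{k=1}^M N(g_k) - 3 .
\end{equation*}
\end{lemma}

\begin{proof}
For $k<M$ we have $2N(g_k) \geq U(R_{k-1})+1-U(R_k)$.  As $g_M=-LR_{M-1}$, we
have $N(g_M) \geq U(R_{M-1})+1 \geq 2$, and so $2N(g_M) \geq U(R_{M-1})+3$.
Adding gives $2\sum N(g_k) \geq U(R_0)+M+2 \geq M+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
By \eqref{eq:rec} and Lemma~\ref{lemma:nonzero}, we may take $M=d$,
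$Lf=(1+t)f$, $R_k=q_k(1,t)$ and $g_k=-p_k(1,t)$ in
Lemma~\ref{lemma:telescope}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preparing for three dimensions} \label{section:prep}

The exponents of a form of degree $k$ in three variables lie in the triangular
array $\Lambda_k = \{ \alpha \in \N_0^3 \mid \abs{\alpha}=k \}$.  Counting
runs on its three sides will give three of the four units of increase that we
need.  In this section we obtain the fourth.  Let
$\Delta=\{e_1,e_2,e_3\}$ be the standard basis of $\Z^3$.  Inequalities,
maxima and minima of vectors are taken coordinatewise.

\begin{defn}
For $\mu \in \N_0^3$ with $\abs{\mu} \leq k$, the set
$T_k(\mu) = \{ \alpha \in \Lambda_k \mid \alpha \geq \mu \}$ is a
\emph{triangle} of \emph{size} $k+1-\abs{\mu}$.  A \emph{cell} is a triangle
of size 2, that is, a set $\mu+\Delta$.  Two points are \emph{adjacent} if
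they lie in a common cell.  For $X \subset \Lambda_k$, let $r(X)$ be the least
total size of a family of triangles covering $X$, and let
\begin{equation*}
h(X) = \#X - \#\{ \text{cells contained in } X \} .
\end{equation*}
\end{defn}

If $T_k(\mu)$ and $T_k(\nu)$ contain equal or adjacent points, then
$\abs{\max(\mu,\nu)} \leq k+1$.  Since
$\min(\mu,\nu)+\max(\mu,\nu)=\mu+\nu$, the triangle
$T_k\bigl(\min(\mu,\nu)\bigr)$, which contains both, has size at most the sum
of their sizes.  By merging repeatedly we see that $r(X)$ is attained by a
\emph{separated} cover: its triangles are disjoint, and adjacent points never
lie in different triangles.

\begin{lemma} \label{lemma:r}
Let $X \subset \Lambda_k$.
\begin{enumerate}[(i)]
\item Adding a point to $X$ increases $r$ by at most $1$.  It does not
increase $r$ if the point completes a cell.
\item If $X \neq \emptyset$, then $r(X+\Delta) \geq r(X)+1$.
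\item $r(X) = \min \{ h(Y) \mid X \subset Y \subset \Lambda_k \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point is a triangle of size 1.  If two points of a cell $\alpha+\Delta$
are in $X$, then they lie in one triangle $T_k(\mu)$ of a separated optimal
cover.  So $\alpha \geq \mu$, and the third point is covered too.

(ii) Take a separated optimal cover of $X+\Delta$.  For $\alpha \in X$ the
cell $\alpha+\Delta$ lies in one triangle $T_{k+1}(\mu)$, so
$\alpha \in T_k(\mu)$.  Discard the triangles of size 1 and replace each other
$T_{k+1}(\mu)$ by $T_k(\mu)$.  This covers $X$ and lowers every size by 1.

(iii) Build $Y$ one point at a time, in order of increasing third coordinate.
For each cell $\alpha+\Delta \subset Y$, the point $\alpha+e_3$ costs nothing
by (i).  Thus $r(X) \leq r(Y) \leq h(Y)$.  A triangle of size $m$ has
$\binom{m+1}{2}$ points and $\binom{m}{2}$ cells, so equality holds when $Y$
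is the union of a separated optimal cover of $X$.
\end{proof}

Let $X^\circ$ be the set of points of $X$ with all coordinates positive.  For
a form $f$ in three variables, put
\begin{equation*}
E(f) = (\supp f+\Delta)^\circ , \qquad
\Gamma(f) = (\supp f+\Delta+\Delta)^\circ .
\end{equation*}
If there is no cancellation in the product $sf$, then $E(sf)=\Gamma(f)$.  The
key point is that cancellation cannot lower $r$.

\begin{lemma} \label{lemma:signs}
For every real form $f$ in three variables,
$r\bigl(E(sf)\bigr) \geq r\bigl(\Gamma(f)\bigr)$.
\end{lemma}

\begin{proof}
Choose $Y \supset E(sf)$ with $h(Y)=r\bigl(E(sf)\bigr)$, and let
$W=\Gamma(f) \setminus Y$.  By Lemma~\ref{lemma:r}\,(iii), it suffices to find
$\#W$ cells that lie in $Y \cup W$ but not in $Y$.

For $\beta \in \Z^3$ let $\sigma(\beta) \in \{-1,0,1\}$ be the sign of the
coefficient of $x^\beta$ in $f$, and put
\begin{equation*}
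\omega(\alpha,l) = \abs{\sigma(\alpha-e_i)+\sigma(\alpha-e_j)} ,
\qquad \{i,j,l\}=\{1,2,3\} .
\end{equation*}
If $a,b,c \in \{-1,0,1\}$ are not all zero, then
\begin{equation} \label{eq:three}
\abs{a+b}+\abs{b+c}+\abs{c+a} \geq 2 ,
\end{equation}
with equality when both $1$ and $-1$ occur.

Let $\gamma \in W$.  As $\gamma \notin E(sf)$, no $\gamma-e_l$ is in
$\supp (sf)$.  The three signs $\sigma(\gamma-e_i-e_j)$, $i<j$, are not all
zero.  Otherwise some $\gamma-2e_l$ would be in $\supp f$, and would give the
only contribution to the coefficient of $sf$ at $\gamma-e_l$.  So
\eqref{eq:three} gives $\sum_l \omega(\gamma-e_l,l) \geq 2$.

Let $B$ be the set of $\alpha$ such that, for some $l$, both
$\alpha+e_l \in W$ and $\omega(\alpha,l)>0$.  For $\alpha \in B$, the
coefficients of $f$ at $\alpha-e_1$, $\alpha-e_2$, $\alpha-e_3$ add up to zero
and are not all zero.  Their signs therefore give equality in
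\eqref{eq:three}, and
\begin{equation*}
2\,\#W \leq \sum_{\gamma \in W} \sum_l \omega(\gamma-e_l,l)
\leq \sum_{\alpha \in B} \sum_l \omega(\alpha,l) = 2\,\#B .
\end{equation*}

Finally, take $\alpha \in B$ and $l$ as in the definition of $B$.  Then
$\alpha-e_l \in \supp f$, since otherwise the other two coefficients would be
opposite and $\omega(\alpha,l)=0$.  In particular $\alpha_l>0$.  The other
coordinates of $\alpha$ are those of $\alpha+e_l \in W$, so they are positive
too.  Hence $\alpha+\Delta \subset \Gamma(f) \subset Y \cup W$.  This cell
meets $W$, so it does not lie in $Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Three-dimensional results} \label{section:three}

\begin{defn}
For a real form $f$ of positive degree in three variables, let
\begin{equation*}
\Phi(f) = r\bigl(E(f)\bigr) + \sum_{i=1}^3 U\bigl(f|_{x_i=0}\bigr) .
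\end{equation*}
We regard $0$ as a form of every positive degree, so $\Phi(0)=0$.  For a
nonzero constant $f$ we set $\Phi(f)=2$.
\end{defn}

\begin{prop} \label{prop:phi}
Let $f$ and $g$ be real forms in three variables.
\begin{enumerate}[(i)]
\item If no variable divides $f$, then $\Phi(sf) \geq \Phi(f)+4$.
\item If $f$ and $g$ have the same positive degree, then
$\Phi(f) \leq \Phi(g)+2N(f-g)$.
\item $\Phi(x_if) \leq \Phi(f)$ for $i=1,2,3$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Phi(s)=6$ and $\Phi(x_i)=2$, items (i) and (iii) hold for nonzero
constants.  So let $f$ have positive degree.

(i) Each $f|_{x_i=0}$ is nonzero, so each of the three run counts increases by
Lemma~\ref{lemma:descartes}.  The set $\Gamma(f)$ is nonempty and contains
$E(f)+\Delta$.  Lemmas~\ref{lemma:signs} and~\ref{lemma:r}\,(ii) now give
$r\bigl(E(sf)\bigr) \geq r\bigl(\Gamma(f)\bigr) \geq r\bigl(E(f)\bigr)+1$.

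(ii) We may assume that $f-g$ has one term.  Let $\alpha$ be its exponent, and
let $j \in \{0,1,2\}$ be the number of zero coordinates of $\alpha$.  Only $j$
run counts can change, and we bound the changes by the remarks after
\eqref{eq:U}.

If $f$ and $g$ have the same support, then $E(f)=E(g)$.  For $j=1$ one run
count changes by at most 2.  For $j=2$ the term is a pure power, and two run
counts change by at most 1 each.

If the supports differ, then the $j$ run counts change by at most 1 each.  The
sets $E(f)$ and $E(g)$ agree outside $(\alpha+\Delta)^\circ$, which is a cell,
a point, or empty for $j=0,1,2$ respectively.  So $r$ changes by at most
$2-j$.

(iii) Let $i=3$.  Multiplication by $x_3$ preserves two of the run counts and
replaces $U(f|_{x_3=0})$ by 0.  Also $E(x_3f)=X+e_3$, where
\begin{equation*}
X=\{ \gamma \in \supp f+\Delta \mid \gamma_1>0,\ \gamma_2>0 \} .
\end{equation*}
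A cover of $X$ translates to a cover of $X+e_3$, so it suffices to show that
$r(X) \leq r\bigl(E(f)\bigr)+U(f|_{x_3=0})$.  The points of
$X \setminus E(f)$ have $\gamma_3=0$.  Each run of $f|_{x_3=0}$ contributes a
string of them, namely those $\beta+e_1$ and $\beta+e_2$ that lie in $X$, with
$\beta$ an exponent in the run.  Two successive points of the string have the
form $\beta+e_1$, $\beta+e_2$ with $\beta_1,\beta_2>0$, and so they form a
cell with $\beta+e_3 \in E(f)$.  By Lemma~\ref{lemma:r}\,(i), adding the whole
string costs at most 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii) and (iii)]
By Lemmas~\ref{lemma:nonzero} and~\ref{lemma:nested}, $p$ is nested and
$q_0,\ldots,q_{d-1}$ are nonzero.  For $k<d$ write $q_k=m_kf_k$, where $m_k$
is a monomial and no variable divides $f_k$, and put $f_d=0$.  As $p$ is
nested, $q_k/m_{k-1}$ is a monomial times $f_k$.  By \eqref{eq:rec} it differs
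from $sf_{k-1}$ in $N(p_k)$ coefficients.  The three items of
Proposition~\ref{prop:phi}, in order, give
\begin{equation*}
\Phi(f_{k-1})+4 \leq \Phi(sf_{k-1}) \leq \Phi(q_k/m_{k-1})+2N(p_k)
\leq \Phi(f_k)+2N(p_k) .
\end{equation*}
Sum over $k=1,\ldots,d$.  Since $\Phi(f_0)=2$ and $\Phi(f_d)=0$, we obtain
$2+4d \leq 2N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sharp polynomials} \label{section:sharp}

Sharpness comes from familiar identities.  For $n=3$ take
$q=1+x_3+\cdots+x_3^{d-1}$, which gives the Whitney polynomial
$p=(x_1+x_2)q+x_3^d$; see~\cite{DLP}.  It has $2d+1$ terms, all positive.
Each $K_i$ is a segment of an axis starting at the origin, so there is no
overhang.  Equality therefore holds in (ii) and (iii).

For $n=2$ let $d$ be odd.  The power sum $x_1^d+x_2^d$ is a polynomial in $s$
and $x_1x_2$.  On $s=1$ it therefore equals $1-H(x_1x_2)$, where $H(0)=0$ and
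$\deg H \leq \frac{d-1}{2}$.  Put $p=x_1^d+x_2^d+H(x_1x_2)$, so that
$N \leq \frac{d+3}{2}$.  After the substitution $x_2=1-x_1$, the only terms of
$p-1$ with equal degrees are $x_1^d$ and $x_2^d$.  Every vanishing subsum must
contain both, so there are no two complementary ones.  Thus $p$ is
indecomposable, and equality holds in (i).  For examples with positive
coefficients see~\cite{DKR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Higher dimensions} \label{section:higher}

In \cite{DLP} and \cite{LP}, the estimate (iv) is obtained by substituting the
terms of a sharp two-variable polynomial for $x_1,\ldots,x_n$.  When $p$ has
coefficients of both signs, one must make sure that the substitution creates
no vanishing subsum.  We use the free weights in Lemma~\ref{lemma:descartes}
to make the substitution generic.  Periodic weights of this kind are familiar
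from dimer models~\cite{KO}.

Let $n \geq 3$, $D=2n-3$ and $z=t^D$.  Given positive numbers $w_a$, periodic
in $a$ with period $D$, define
\begin{equation*}
Lt^a = t^{a+1}+w_at^{a+2} .
\end{equation*}
Multiplication by $t$ preserves $U$, so $L$ satisfies \eqref{eq:gain}.  As $L$
commutes with $z$, it is a $D \times D$ matrix over $\R[z]$ in the basis
$1,t,\ldots,t^{D-1}$.  Put $\nu_j=D+1-j$ for $1 \leq j<n$, and $\nu_n=D$.

\begin{lemma} \label{lemma:char}
We have $\det(\lambda-L)=\lambda^D-\sum_{j=1}^n a_j\lambda^{D-\nu_j}$, where
\begin{equation*}
(a_1,\ldots,a_n) = (z,\ c_2z,\ \ldots,\ c_{n-1}z,\ c_nz^2)
\end{equation*}
and $c_2,\ldots,c_n$ are algebraically independent polynomials in
$w_0,\ldots,w_{D-1}$ with integer coefficients.
\end{lemma}

\begin{proof}
Place $\Z/D\Z$ on a circle, with short arrows $a \to a+1$ of weight 1 and long
arrows $a \to a+2$ of weight $w_a$.  The determinant is a sum over families of
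disjoint cycles.  Each cycle contributes minus the product of its weights,
times $z$ for each turn around the circle, and each unused vertex contributes
$\lambda$.

A family containing $a \to a+1$ contains neither $a-1 \to a+1$ nor
$a \to a+2$.  It crosses the arc from $a$ to $a+1$ only once, so it is a
single cycle making one turn.  If this cycle has $j-1$ long arrows, then it
skips $j-1=D-\nu_j$ vertices, and $j \leq n-1$.  As $D$ is odd, the only
nonempty family without short arrows is one cycle through all the vertices,
making two turns.  This proves the formula, with $c_n=w_0\cdots w_{D-1}$ and,
for $j<n$, with $c_j$ the sum of all products of $j-1$ weights whose indices
are distinct and pairwise nonconsecutive modulo $D$.

If there were a polynomial relation among $c_2,\ldots,c_n$, there would be one
not divisible by the last variable.  Set $w_0=w_2=\cdots=w_{D-1}=0$.  Then
$c_n$ vanishes, while $c_2,\ldots,c_{n-1}$ become the elementary symmetric
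polynomials in the other $n-2$ weights.  These satisfy no relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iv)]
By (i) we may assume that $n \geq 3$.  Grade the polynomials by giving $x_j$
the degree $\nu_j$, and write $p-1=P_0+\cdots+P_M$ in this grading, with
$P_M \neq 0$.  The mean of the $\nu_j$ is
$D-\frac1n\binom{n-1}{2} \geq \frac34D$.  Averaging over the permutations of a
monomial of $p$ of ordinary degree $d$, we see that the variables can be
numbered so that $M \geq \frac34Dd$.  It remains to show that $M \leq 2N-3$.

Let $F \subset \R$ be the field generated by the coefficients of $p$, and
choose $w_0,\ldots,w_{D-1}>0$ algebraically independent over $F$.  Put
$g_k=P_k(a_1,\ldots,a_n) \in \R[z]$.  The $a_j$ are single terms, so
$\sum_{k \geq 1}N(g_k) \leq N$.  With
$\xi(\lambda)=(a_1\lambda^{-\nu_1},\ldots,a_n\lambda^{-\nu_n})$, define
\begin{equation*}
G_k(\lambda) = \sum_{i=0}^k g_i\lambda^{k-i}
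= \lambda^k\,(P_0+\cdots+P_k)\bigl(\xi(\lambda)\bigr) ,
\qquad R_k=G_k(L)1 \in \R[t] .
\end{equation*}
Then $R_k=LR_{k-1}+g_k$.  By Lemma~\ref{lemma:char}, $L$ is invertible over
$\R(z)$, and by the Cayley--Hamilton theorem the commuting matrices $\xi_j(L)$
add up to the identity.  Since $s-1$ divides $p-1$, we get $R_M=0$.

Suppose that $R_k=0$ for some $k<M$.  Then $G_k(L)$ is singular, so
$G_k(\lambda)=0$ for an eigenvalue $\lambda \neq 0$ of $L$ in an algebraic
closure of $\R(z)$.  The point $\xi=\xi(\lambda)$ lies on $s=1$ and is a zero
of $P_0+\cdots+P_k$.  The field $F(\xi,\lambda)$ contains the $n$ elements
$z,c_2,\ldots,c_n$, which are algebraically independent over $F$.  It is
generated by $\xi_1,\ldots,\xi_{n-1},\lambda$, so these are algebraically
independent over $F$ as well.  Hence the proper subsum $P_0+\cdots+P_k$
vanishes on all of $s=1$, contrary to indecomposability.

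Lemma~\ref{lemma:telescope} now gives $M \leq 2N-3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Connection to CR geometry} \label{section:CR}

The proof of Theorem~\ref{thm:main} is complete.  For maps of hyperquadrics
one needs its homogeneous version, which follows from the same lemmas.
In~\cite{LP} it is proved with $n-1$ in place of $\frac n2$, and the reduction
to $n=2$ below is taken from there.

\begin{thm} \label{thm:proj}
Let $n \geq 2$, and let $P(x_0,\ldots,x_n)$ be a real form of degree $d$ that
is divisible by no variable.  Suppose that $P$ vanishes on
$x_0+\cdots+x_n=0$ and that no proper subsum of $P$ does.  Then
$d \leq \frac n2\bigl(2N(P)-5\bigr)$.
\end{thm}

\begin{proof}
First let $n=2$.  Rename the variables $x_1,x_2,x_3$ and write $P=sf$.  If
$d=1$ then $N(P)=3$, so let $d \geq 2$.  The set $\supp f$ is connected under
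adjacency, since different components contribute to different terms of $P$.
Let $C$ be the set of $\delta \in \N_0^3$ for which $\delta+\Delta$ meets
$\supp f$.  The points of $C$ below one point of $\supp f$ are mutually
adjacent, and adjacent points of $\supp f$ lie above a common point of $C$.
So $C$ is connected.  Each coordinate vanishes somewhere on $C$, because no
variable divides $f$.

In a separated cover of $\Gamma(f)$, the connected subset $C+(1,1,1)$
therefore lies in one triangle $T_{d+1}(\mu)$ with $\mu \leq (1,1,1)$.  By
Lemma~\ref{lemma:signs}, $r\bigl(E(P)\bigr) \geq d-1$.  By
Lemma~\ref{lemma:descartes}, each $U(P|_{x_i=0})$ is at least 2.
Proposition~\ref{prop:phi}\,(ii) with $g=0$ gives
$2N(P) \geq \Phi(P) \geq d+5$.

For $n>2$ substitute $x_j=b_ju$ for $j \geq 2$, where $b$ is a generic point
of $b_2+\cdots+b_n=1$.  Terms may merge but do not cancel, as a nonzero form
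cannot vanish identically on that hyperplane.  No proper subsum comes to
vanish on $x_0+x_1+u=0$, because these planes sweep out a dense subset of
$x_0+\cdots+x_n=0$ as $b$ varies.  Divide by the largest possible power of $u$
and apply the case $n=2$.  We obtain $\alpha_0+\alpha_1 \leq 2N(P)-5$ for all
$\alpha \in \supp P$, and likewise for every pair of indices.  Now take
$\alpha$ with $\alpha_0=0$ and average over the pairs in $\{1,\ldots,n\}$.
\end{proof}

A hyperquadric in $\CP^n$ is given by $\sum \epsilon_j\abs{z_j}^2=0$, where
the signs $\epsilon_j=\pm1$ are not all equal.  Following~\cite{LP}, a
monomial map of hyperquadrics is \emph{monomial-indecomposable} if its
homogeneous components cannot be split into two groups, each of which defines
a map into a hyperquadric.

\begin{cor}[Lebl--Peters {\cite[Theorem 1.3]{LP}}]
{\ }
\begin{enumerate}[(i)]
\item A monomial-indecomposable map with linearly independent components, from
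a hyperquadric in $\CP^n$, $n \geq 2$, to one in $\CP^N$, has degree at most
$\frac n2(2N-3)$.  For $n=2$ this is sharp.
\item A monomial map from $S^5 \subset \C^3$ to $S^{2N-1} \subset \C^N$ has
degree at most $\frac{N-1}{2}$, and this is sharp.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), write the map without a common factor, compose it with the defining
form of the target, and put $x_j=\epsilon_j\abs{z_j}^2$.  The result is a form
$P$ with $N+1$ terms and the same degree as the map.  It vanishes on an open
subset of $x_0+\cdots+x_n=0$, hence on all of it.  A proper vanishing subsum
would split the map, so Theorem~\ref{thm:proj} applies.  For (ii), apply
Theorem~\ref{thm:main}\,(ii) to the squared norm of the map, as a polynomial
in $x_j=\abs{z_j}^2$.  Maps giving equality are obtained from the polynomials
of \S~\ref{section:sharp}, with a component $\sqrt{\abs{c}}\,z^\alpha$ for
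each term $cx^\alpha$.
\end{proof}

The restriction to monomial maps is essential.  Grundmeier~\cite{Grundmeier}
has recently constructed polynomial maps of spheres that exceed both sharp
bounds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{AB}
F.~Ardila and S.~Billey,
\emph{Flag arrangements and triangulations of products of simplices},
Adv. Math. \textbf{214} (2007), 495--524.

\bibitem{Avendano}
M.~Avenda\~no,
\emph{The number of real roots of a bivariate polynomial on a line},
arXiv:math/0702891.

\bibitem{BG}
J.~Brooks and D.~Grundmeier,
\emph{Sum of squares conjecture: the monomial case in $\C^3$},
Math. Z. \textbf{299} (2021), 919--940.

\bibitem{DKR}
J.~P.~D'Angelo, \v{S}.~Kos, and E.~Riehl,
\emph{A sharp bound for the degree of proper monomial mappings between balls},
J. Geom. Anal. \textbf{13} (2003), 581--593.

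\bibitem{DLP}
J.~P.~D'Angelo, J.~Lebl, and H.~Peters,
\emph{Degree estimates for polynomials constant on a hyperplane},
Michigan Math. J. \textbf{55} (2007), 693--713.

\bibitem{Grundmeier}
D.~Grundmeier,
\emph{A note on degree estimates for proper holomorphic maps between balls},
arXiv:2612.27049.

\bibitem{KO}
R.~Kenyon and A.~Okounkov,
\emph{Planar dimers and Harnack curves},
Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{LP}
J.~Lebl and H.~Peters,
\emph{Polynomials constant on a hyperplane and CR maps of hyperquadrics},
Mosc. Math. J. \textbf{11} (2011), 285--315; arXiv:0910.2673.

\bibitem{LP2}
J.~Lebl and H.~Peters,
\emph{Polynomials constant on a hyperplane and CR maps of spheres},
Illinois J. Math. \textbf{56} (2012), 155--175.

\bibitem{SS}
V.~Salo and J.~Schabanel,
\emph{Triangle solitaire},
arXiv:2206.04219.

\end{thebibliography}

\end{document}
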